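\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MA}{\mathsf{MA}(\kappa)}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title[A short proof of the Avil\'es--Korpalski theorem]
{A short proof of the Avil\'es--Korpalski theorem on real almost chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under $\MA$, Avil\'es and Korpalski proved that every real almost chain of size
$\kappa$ has a barely alternating finite adjustment. We give a short proof, in
which a single amalgamation argument provides both the chain condition and the
dense sets. We also shorten the passage to their application: a separable
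compact line of weight $\kappa$ admits an extension operator of norm at most
three to each of its countable discrete extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a linearly ordered set. A family $\{A_x : x\in X\}$ of subsets of
$\omega$ is an \emph{almost chain} if $A_x\sm A_y$ is finite for all $x<y$, and
it is a \emph{real} almost chain if moreover $X\sub\mathbb{R}$. One obtains
examples by starting from an increasing chain and changing each of its members
on a finite set.

\begin{definition}
A \emph{finite adjustment} of $\{A_x : x\in X\}$ is a family $\{B_x : x\in X\}$
such that every symmetric difference $A_x\bigtriangleup B_x$ is finite.
\end{definition}

An example of Marciszewski \cite[Section 5]{KP} shows that a real almost chain
of size $\omega_1$ need not be a finite adjustment of a chain. In other words,
we cannot always arrange that, as $x$ grows, each $n$ enters $B_x$ at most once
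and never leaves. The following notion from \cite{AK} allows $n$ to leave once
and come back.

\begin{definition}
An almost chain $\{B_x : x\in X\}$ is \emph{barely alternating} if
$B_{x_1}\cap B_{x_3}\sub B_{x_2}\cup B_{x_4}$ for all $x_1<x_2<x_3<x_4$ in $X$.
\end{definition}

Throughout, $\kappa$ is an infinite cardinal and $\MA$ is Martin's Axiom for
$\kappa$ dense sets. Our purpose is to give a simpler proof of the main theorem
of \cite{AK}.

\begin{theorem}[Avil\'es and Korpalski]\label{thm:chains}
Assume $\MA$. If $X\sub\mathbb{R}$ and $|X|\le\kappa$, then every almost chain
$\{A_x : x\in X\}$ of subsets of $\omega$ has a barely alternating finite
adjustment.
\end{theorem}

The proof in \cite{AK}, which is the only earlier one we know, constructs the
sets $B_x$ finitely many at a time. It first enlarges the almost chain by
filling $(\omega,\omega)$-gaps, and then obtains the countable chain condition
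from the $\Delta$-system lemma followed by several further refinements. We
construct instead the sets $P_n=\{x : n\in B_x\}$, choosing them from a fixed
countable family of sets of the form $[a,b)\cup[c,+\infty)$. The adjustment is
then barely alternating automatically, and the partial order comes already
divided into countably many linked pieces. No gaps, $\Delta$-systems or
refinements are needed, and Martin's Axiom is used only for a $\sigma$-linked
partial order. The endpoints $a,b,c$ also lead directly to the main application
in \cite{AK}.

\begin{theorem}[Avil\'es and Korpalski]\label{thm:operator}
Assume $\MA$. If $L$ is a countable discrete extension of a separable compact
line $K$ of weight at most $\kappa$, then some extension operator
$E:C(K)\to C(L)$ satisfies $\|E\|\le 3$.
\end{theorem}

Here a \emph{compact line} is a linearly ordered set that is compact in its
order topology. A \emph{countable discrete extension} of $K$ is a compact
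Hausdorff space $L\supseteq K$ with $L\sm K$ countable and discrete. An
\emph{extension operator} is a bounded linear map $E:C(K)\to C(L)$, between the
spaces of continuous real functions with the supremum norm, such that
$(Ef)|_K=f$ for every $f$. Korpalski and Plebanek \cite{KP} showed that the
constant $3$ cannot be lowered for any nonmetrizable separable compact line, and
that for some separable compact lines of larger weight there may be no extension
operator at all.

Several ingredients below come from earlier work. Conditions made of a finite
sequence and a finite set of promises go back to almost disjoint coding
\cite{MS}. Marciszewski and Plebanek \cite[Section 4]{MP} used conditions of a
similar kind to build sequences of measures, with a countable dense set helping
to secure the chain condition. The idea of comparing two conditions through
common intermediate indices is taken from \cite{AK}, and so are the functions
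$h_x$ of Lemma~\ref{lem:h} and the almost chain they define. Alternating sums of
three point masses appear in \cite{KP} and \cite{AK}, and their convergence is
tested along ultrafilters in \cite[Section 3]{KP}. No result of these papers is
used in our proofs.

We prove Theorem~\ref{thm:chains} in Section~\ref{sec:chains} and
Theorem~\ref{thm:operator} in Section~\ref{sec:lines}.

\section{Barely alternating adjustments}\label{sec:chains}

Say that a subset $D$ of a linear order $X$ \emph{separates} $X$ if $D$ meets
$(x,y]$ for all $x<y$ in $X$. Every $X\sub\mathbb{R}$ is separated by a
countable subset: take one point of $X$ from each rational open interval that
meets $X$, together with the countably many points that have an immediate
predecessor in $X$.

Given such a $D$, call a subset of $X$ \emph{basic} if it has the form
\[ [a,b)\cup[c,+\infty),\qquad a\le b\le c \text{ in } D\cup\{-\infty,+\infty\}. \]
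Since $D$ separates $X$, every final segment of a finite set $Y\sub X$ equals
$Y\cap[a,+\infty)$ for some $a\in D\cup\{-\infty,+\infty\}$.

\begin{proposition}\label{prop:basic}
Assume $\MA$. Let $X$ be a linear order with $|X|\le\kappa$, separated by a
countable set $D\sub X$, and let $\{A_x : x\in X\}$ be an almost chain. There
are basic sets $P_n$, $n\in\omega$, such that for each $x\in X$
\[ x\in P_n\iff n\in A_x\qquad\text{for all but finitely many } n. \]
\end{proposition}

Theorem~\ref{thm:chains} follows by putting $B_x=\{n : x\in P_n\}$. Indeed, let
$P_n=[a,b)\cup[c,+\infty)$ and $x_1<x_2<x_3<x_4$. If $x_1,x_3\in P_n$ and
$x_4\notin P_n$, then $x_4<c$, so $[a,b)$ contains $x_1$ and $x_3$, and hence
$x_2$.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
We may assume $X\ne\emptyset$. Let $\bP$ consist of the pairs $(s,F)$, where
$s=(s_n)_{n<|s|}$ is a finite sequence of basic sets, $F\sub X$ is finite, and
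for all $x<y$ in $F$:
\begin{enumerate}[(i)]
\item $A_x\sm A_y\sub\{n : n<|s|\}$;
\item $[x,y]$ contains a point of $F\cap D$.
\end{enumerate}
A condition $(t,H)$ \emph{extends} $(s,F)$ if $t$ prolongs $s$, $H\supseteq F$,
and
\[ x\in t_n\iff n\in A_x\qquad\text{whenever } x\in F \text{ and } |s|\le n<|t|. \]
This is a partial order, and $(\emptyset,\emptyset)\in\bP$.

\begin{claim}
Let $(s,F),(s,G)\in\bP$ satisfy $F\cap D=G\cap D$, and let $w\in X$ and
$m\in\omega$. Then the two conditions have a common extension $(t,H)$ with
$w\in H$ and $|t|>m$.
\end{claim}

Put $Y=F\cup G$. We first find, for each $n\ge|s|$, a basic set $t_n$ whose
intersection with $Y$ is $T=\{x\in Y : n\in A_x\}$. This is immediate if $T$ is
a final segment of $Y$. Otherwise $u=\min T$ lies below $v=\max(Y\sm T)$.

No point $d\in F\cap D=G\cap D$ belongs to $[u,v]$. For each of the sets
$\{u,d\}$ and $\{d,v\}$ is contained in $F$ or in $G$, so (i) would carry
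$n\in A_u$ first to $n\in A_d$ and then to $n\in A_v$. By (ii), therefore, each
of $F$ and $G$ has at most one point in $[u,v]$. Thus $Y\cap[u,v]=\{u,v\}$ and
\[ T=\{u\}\cup\{x\in Y : x>v\}. \]
Take $t_n=[a,b)\cup[c,+\infty)$, where $a,b,c$ cut off the final segments of $Y$
given by $x\ge u$, $x\ge v$ and $x>v$, respectively.

Now form $H$ by adding to $Y\cup\{w\}$ a point of $D\cap(x,y]$ for each pair
$x<y$ of its consecutive elements. Then $H$ satisfies (ii). Prolong $s$ by the
sets $t_n$ to a sequence $t$ of length greater than $m$, and so long that (i)
holds for $(t,H)$. This is possible because only finitely many finite sets
$A_x\sm A_y$ are involved. The Claim is proved.

\smallskip
There are only countably many pairs $(s,F\cap D)$, so by the Claim $\bP$ is
$\sigma$-linked, and in particular ccc. The Claim with $G=F$ shows that the sets
\[ \{(t,H)\in\bP : w\in H,\ |t|>m\},\qquad w\in X,\ m\in\omega, \]
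are dense. By $\MA$ some filter meets them all, and the first coordinates of its
members combine into an infinite sequence $(P_n)_{n\in\omega}$. Given $x\in X$,
choose $(s,F)$ in the filter with $x\in F$. For every $n\ge|s|$ the filter
contains an extension $(t,H)$ of $(s,F)$ with $|t|>n$. Then $P_n=t_n$, so
$x\in P_n$ if and only if $n\in A_x$.
\end{proof}

\section{Extension operators for compact lines}\label{sec:lines}

Let $K$ and $L$ be as in Theorem~\ref{thm:operator}. There is nothing to prove
when $L\sm K$ is finite, so we identify $L\sm K$ with $\omega$; its points are
isolated in $L$. Fix a countable dense set $Q\sub K$, write
$K_x=\{k\in K : k\le x\}$, and put
\[ D=Q\sm\{\max K\},\qquad
   X=D\cup\{x\in K : x \text{ has an immediate successor}\}. \]

\begin{lemma}\label{lem:X}
We have $|X|\le\kappa$, and $D$ separates $X$.
\end{lemma}

\begin{proof}
The sets $K_x$ for $x\in X\sm D$ are distinct and clopen. By compactness each is
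a finite union of members of a fixed base of size at most $\kappa$, so
$|X|\le\kappa$. Let $x<y$ in $X$. If the interval $(x,y)$ of $K$ is nonempty, it
meets $D$. If it is empty and $y\notin D$, then $y$ has both an immediate
predecessor and an immediate successor. So $y$ is an isolated point other than
$\max K$, and $y\in D$ after all.
\end{proof}

\begin{lemma}\label{lem:h}
For each $x\in X$ there is $h_x\in C(L)$ that is negative on $\{k\in K : k<x\}$,
positive on $\{k\in K : k>x\}$, and satisfies $h_x(x)\le0$, with strict
inequality if $x$ has an immediate successor.
\end{lemma}

\begin{proof}
It suffices to define $h_x$ on $K$ and apply Tietze's theorem. If $x$ has an
immediate successor, take $-1$ on $K_x$ and $1$ elsewhere. Otherwise, note that
the open ray $\{k : k<x\}$ is $F_\sigma$, since it is either closed or the union
of the sets $K_q$ with $q\in Q$, $q<x$. Symmetrically, $\{k : k>x\}$ is an open
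$F_\sigma$ set. Hence there are nonnegative $\varphi,\psi\in C(K)$ that are
positive exactly on the first and on the second ray, respectively. Take
$\psi-\varphi$.
\end{proof}

The sets $A_x=\{n\in\omega : h_x(n)<0\}$, $x\in X$, form an almost chain: for
$x<y$, an accumulation point $k$ of $A_x\sm A_y$ would lie in $K$ and satisfy
$h_x(k)\le0\le h_y(k)$, giving $k\le x<y\le k$. Let
$P_n=[a_n,b_n)\cup[c_n,+\infty)$ be the sets given by
Proposition~\ref{prop:basic}. As $\max K\notin X$, we may replace the endpoints
$-\infty$ and $+\infty$ by $\min K$ and $\max K$ without changing any $P_n$, and
so regard $a_n\le b_n\le c_n$ as points of $K$. Define
\[ (Ef)|_K=f,\qquad Ef(n)=f(a_n)-f(b_n)+f(c_n)\quad(n\in\omega). \]
This is linear in $f$, and $|Ef|\le3\|f\|$. It remains to prove that $Ef$ is
continuous for every $f\in C(K)$.

Consider the measures $\nu_n=\delta_{a_n}-\delta_{b_n}+\delta_{c_n}-\delta_n$ on
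$L$ and the sets $U_x=K_x\cup A_x$. The number
$(\delta_{a_n}-\delta_{b_n}+\delta_{c_n})(K_x)$ is $1$ if $x\in P_n$ and $0$
otherwise. So for each $x\in X$,
\begin{equation}\label{eq:null}
\nu_n(U_x)=0\qquad\text{for all but finitely many } n.
\end{equation}
Let $g\in C(L)$ be any extension of $f$. The function $Ef-g$ vanishes on $K$ and
equals $\int g\,d\nu_n$ at $n$. It is therefore continuous provided that these
integrals tend to $0$, which we check along an arbitrary nonprincipal
ultrafilter $\mathcal{U}$ on $\omega$. Let $a,b,c,z\in K$ be the
$\mathcal{U}$-limits in $L$ of $a_n,b_n,c_n,n$, and put
\[ S=\{a,b,c,z\},\qquad \nu=\delta_a-\delta_b+\delta_c-\delta_z. \]
The integrals converge along $\mathcal{U}$ to $\int g\,d\nu$, so it is enough to
show that $\nu=0$.

Let $u<v$ be consecutive elements of $S$. Take $x=u$ if $v$ is the immediate
successor of $u$ in $K$, and any $x\in Q\cap(u,v)$ otherwise. In both cases
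$x\in X$, $u\le x<v$, and $h_x$ has no zero in $S$. Since
$\{h_x<0\}\sub U_x\sub\{h_x\le0\}$, the characteristic function of $U_x$ is
continuous at the points of $S$. By \eqref{eq:null},
\[ \nu(K_u)=\nu(U_x)=\lim_{n\to\mathcal{U}}\nu_n(U_x)=0. \]
Also $\nu(K)=0$. Thus $\nu$ vanishes on every initial segment of the finite set
$S$ that carries it, and so $\nu=0$. This proves
Theorem~\ref{thm:operator}.\qed

\end{document}
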